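\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\bf A Characterisation of Chevalley Groups\\ by Classical Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ol}{\overline}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
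\newtheorem{fact}[lemma]{Fact}
\newtheorem{con}{Conjecture}

\begin{document}
\maketitle

\begin{abstract}
We prove a classical involution theorem for simple groups of finite Morley rank without any inductive hypothesis. Suppose that the centraliser of an involution $z$ has a component $L\cong\SL_2(K)$ containing $z$. If there are two commuting conjugates of $L$, each normalised but not centralised by $z$, then the group is algebraic. Nothing is assumed about the rest of the centraliser, about proper sections or about bad fields, and characteristic $3$ is allowed. Together with two variants, this characterises all simple algebraic groups of characteristic not $2$ other than $\PSL_2$ and $\PSp_4$.
\end{abstract}

\section{Introduction}

We are concerned with the identification of simple groups of finite Morley rank and odd type. The goal of the subject is the conjecture of Cherlin and Zilber.

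\begin{con}\label{CZ}
An infinite simple group of finite Morley rank is an algebraic group over an algebraically closed field.
\end{con}

It is known for groups with an infinite elementary abelian $2$-subgroup \cite{ABC}. In odd type one tries to recognise a group from the centralisers of its involutions. An involution $z\in G$ is \emph{classical} if $C_G(z)$ has a component $L\cong\SL_2(K)$ containing $z$, where $K$ is an algebraically closed field. Equivalently, $z\in L\trianglelefteq C_G^\circ(z)$. Every simple algebraic group of characteristic not $2$, except $\PSL_2$, has such an involution. The finite simple groups with a classical involution were determined by Aschbacher \cite{Asch}.

Borovik \cite{Bor} brought this notion to groups of finite Morley rank. Altseimer \cite{Alt} recognised $\PSp_4(K)$ and ${\rm G}_2(K)$, in characteristic neither $2$ nor $3$, from a centraliser of shape $\SL_2(K)*\SL_2(K)$. She worked with $K^*$-groups that interpret no bad field. Berkman \cite{Ber} proved a classical involution theorem for the generic tame $K^*$-groups. Tameness was later removed: simple $K^*$-groups of Pr\"ufer $2$-rank at least $3$ are algebraic \cite{Bur,BCJ}. The identification theorems of Berkman and Borovik \cite{BB11,BB26} ask only that suitable proper subgroups containing a maximal torus be $K$-groups, but they assume that the centralisers are reductive and generate the group. Burdges and Cherlin \cite{BC22,Ch} admit simple sections without involutions, under a restriction on their automorphisms. In Pr\"ufer $2$-rank at least $3$ they obtain either an algebraic group or a strongly embedded subgroup.

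Each of these results assumes Conjecture \ref{CZ} for a large class of proper sections. As the small cases of the conjecture are open, none of them applies to an arbitrary simple group. Our theorem makes no such assumption.

\begin{theorem}\label{main}
Let $G$ be a simple group of finite Morley rank with a classical involution $z$, and let $L\cong\SL_2(K)$ be a component of $C_G(z)$ containing $z$. Assume one of the following.
\begin{itemize}
\item[(i)] There are two commuting conjugates of $L$, each normalised but not centralised by $z$.
\item[(ii)] $L$ is a root $\SL_2$ of a definable subgroup $H\cong\SL_3(K)$ or $\PSL_3(K)$.
\item[(iii)] $L$ is a long root $\SL_2$ of a definable subgroup $H\cong\Sp_4(K)$, and $H\trianglelefteq C_G^\circ(t)$ for the central involution $t$ of $H$.
\end{itemize}
Then $G$ is a simple algebraic group over $K$.
\end{theorem}

Condition (i) holds in the groups of type $A_n$, $B_n$ $(n\ge3)$, $D_n$, $E_6$, $E_7$, $E_8$ and $F_4$. Condition (ii) holds also in $\PSL_3(K)$ and ${\rm G}_2(K)$, and condition (iii) holds in $\PSp_{2n}(K)$ for $n\ge 3$. As an application we obtain a characterisation by one centraliser, in the manner of \cite{Alt}.

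\begin{corollary}\label{En}
Let $G$, $z$ and $L$ be as in the first sentence of Theorem \ref{main}. Suppose that $C_G^\circ(z)$ is a central product of $L$ and a quasisimple algebraic group of type $A_n$ $(n\ge2)$, $D_n$ or $E_n$, and that $z$ commutes with a conjugate other than itself. Then $G$ is the simple group of type $E_6$, $E_7$ or $E_8$ over $K$.
\end{corollary}

We do not obtain the whole analogue of Aschbacher's theorem. The conjugates of $L$ whose involutions lie in a maximal $2$-torus form a root system (Proposition \ref{roots}). Theorem \ref{main}(i) settles all cases in which this system is not a sum of copies of $A_1$ or of $A_2$. Of the remaining cases, which include the Brauer--Suzuki configuration, we treat only those in (ii) and (iii). Also, $L$ has to be a component of $C_G(z)$ itself, and not merely modulo $O(C_G(z))$.

The proof builds neither a $BN$-pair nor a Curtis--Tits system for $G$. A rank computation shows that three generic conjugates of a root subgroup lie in a conjugate of $H$, whatever the rest of $C_G(z)$ may be. The trace form of $H$ then yields a linear representation. The resulting function is modelled on the form carried by a Lie algebra generated by extremal elements \cite{CSUW}. Other borrowed ideas are indicated where they are used.

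\section{Basic Results}

Our general reference is \cite{BN}. The definable hull of $X$ is written $d(X)$. A group is of \emph{odd type} if it contains a nontrivial $2$-torus and no infinite elementary abelian $2$-subgroup. Throughout, $K$ is a definable algebraically closed field of characteristic not $2$, and identifications with algebraic groups over $K$ are, as usual, taken to be definable. We put $f=\rk K$ and let $\mu$ be the group of $2$-elements of $K^*$.

\begin{fact}\label{sylow}
Let $G$ be a group of finite Morley rank with no infinite elementary abelian $2$-subgroup.
\begin{itemize}
\item[(a)] {\rm\cite[Chapters 6 and 10]{BN}} The maximal $2$-tori of $G$ are conjugate, and every finite $2$-subgroup normalises one of them. If $T$ is one, then $N_G(T)/C_G(T)$ is finite and $N_G(T)$ controls fusion in $T$.
\item[(b)] {\rm\cite{PW}} A definable epimorphism maps Sylow $2$-subgroups onto Sylow $2$-subgroups, and hence maximal $2$-tori onto maximal $2$-tori.
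\item[(c)] {\rm\cite[\S3]{BC09}} If $G$ is connected, an involution $s$ lies in every maximal $2$-torus of $C_G(s)$. These tori are therefore maximal in $G$.
\end{itemize}
\end{fact}

\begin{fact}\label{alg}
The following hold in a structure of finite Morley rank.
\begin{itemize}
\item[(a)] {\rm\cite[8.4]{BN}} A definable group of automorphisms of a quasisimple algebraic group $X$ consists of inner automorphisms if it is connected, or if $X=\SL_2(K)$.
\item[(b)] {\rm\cite[Chapter 8]{BN}} $K$ has no proper infinite definable subring. So a nonzero definable additive subgroup of $K$ equals $K$ if it is invariant under $\mu$, or if $K$ has characteristic $0$.
\item[(c)] {\rm\cite[Th\'eor\`eme 1]{Po}} In positive characteristic, an infinite simple definable subgroup of $\GL_n(K)$ is isomorphic to an algebraic group. In particular it contains an involution.
\end{itemize}
\end{fact}

\begin{lemma}\label{dihedral}
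Let $a,b$ be involutions and $A=d(ab)$. Every element of $aA$ is $A$-conjugate to $a$ or $b$, and any involution of $A$ commutes with $a$ and $b$. If $A$ has no involution, exactly one element of $aA$ conjugates $a$ to $b$.
\end{lemma}

\begin{proof}
This is standard. The group $A$ is abelian and inverted by $a$ and $b$, and $A=A^2\cup abA^2$. For $c\in A$ we have $a^{ac}=a^c=ac^2$ and $b^c=bc^2$. If $A$ has no involution, squaring is bijective on $A$.
\end{proof}

Now let $G$ be of odd type, and let $z\in L\trianglelefteq C_G^\circ(z)$ with $L\cong \SL_2(K)$ and $z$ an involution. Let $\Omega$ be the set of conjugates of $L$. By Fact \ref{alg}(a), $N_G(L)=LC_G(L)$. So each member of $\Omega$ is identified with $\SL_2(K)$, uniquely up to an inner automorphism. Its trace function and the $K$-linear structure of its root subgroups are thus well defined, and are respected by conjugation in $G$.

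\begin{lemma}\label{commute}
If the involution $z'$ of $L'\in\Omega$ centralises $L$, then $L=L'$ or $[L,L']=1$.
\end{lemma}

\begin{proof}
As $L\le C_G^\circ(z')$, it acts on $L'$ through a homomorphism into $\PGL_2(K)$. This group contains no quaternion group of order $8$, so $z$ is in the kernel. Thus $L$ and $L'$ normalise each other, and both are quasisimple.
\end{proof}

We attach a root system to $\Omega$, much as in \cite{Asch,BB11}. Let $T$ be a maximal $2$-torus of $G$ containing $z$. Put $W=N_G(T)/C_G(T)$ and $\cV=\Hom(\mu,T)\otimes_{\zz_2}\qq_2$. Suppose that the involution of $L'\in\Omega$ lies in $T$. Then $T$ normalises $L'$ and centralises a maximal torus of $L'$, whose $2$-elements lie in $T$ by maximality. There are two isomorphisms $h:\mu\to T\cap L'$ such that $h(s)$ has eigenvalues $s^{\pm1}$. Let $\Phi\subseteq\cV$ be the set of all $h$ obtained in this way.

Write $L_h=L'$ and $z_h=h(-1)$. Let $U_h$ be the root subgroup of $L_h$ on which $x\mapsto h(s)xh(s)^{-1}$ is multiplication by $s^2$. Then $T$ acts on $U_h$ by a character $\alpha_h:T\to\mu$ with kernel $C_T(L_h)$. We also regard characters of $T$ as linear forms on $\cV$; they take values in $\zz_2$ on $\Phi$. A Weyl element of $L_h$ normalises $T$ and induces the reflection $r_h(v)=v-\alpha_h(v)h$.

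\begin{proposition}\label{roots}
$\Phi$ is a simply laced root system in its span, and $W$ is transitive on $\Phi$. The formula $(h,k)=\alpha_h(k)$ defines a nondegenerate $W$-invariant symmetric form on this span, positive definite on $\qq\Phi$. We have $(h,k)=0$ if and only if $[L_h,L_k]=1$.
\end{proposition}

\begin{proof}
Transitivity follows from the conjugacy of the maximal $2$-tori of $N_G(L)$. In particular $\Phi$ is finite. Let $h,k\in\Phi$ with $k\ne\pm h$, and put $a=\alpha_h(k)$, $b=\alpha_k(h)$. If $a$ is even, then $z_k$ centralises $L_h$, so $[L_h,L_k]=1$ and $a=b=0$ by Lemma \ref{commute}. The same holds if $b$ is even.

Suppose that both are odd. Then $ab\ne4$, so $h$ and $k$ span a plane $\Pi$. In particular, the only multiples of $h$ in $\Phi$ are $\pm h$. On $\Pi$ the element $r_hr_k$ has finite order, determinant $1$ and trace $ab-2$. A root of unity of degree at most $2$ over $\qq_2$ has order $1,2,3,4$ or $6$. Hence $ab\in\{1,3\}$. If $ab=1$, then $-ah=r_kr_h(k)\in\Phi$, so $a=b=\pm1$.

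Suppose that $ab=3$. Then $\langle r_h,r_k\rangle$ is dihedral of order $12$, and the images of $h$ and $k$ span six lines of $\Pi$. This group is transitive on the three involutions of $\langle z_h,z_k\rangle$, so each involution belongs to two of the six lines. Let $l\in\Phi$ lie on none of these lines. The character $\alpha_l$ kills one of the three involutions. By the even case it vanishes on two of the lines, and so on $\Pi$. Therefore $\Pi$ is spanned by $\{l\in\Phi:\alpha_l(h)\ne0\}$, and likewise with $k$ in place of $h$.

An element of $W$ taking $h$ to $k$ thus stabilises $\Pi$ and normalises $\langle r_h,r_k\rangle$. It multiplies the invariant quadratic form $q$ of this dihedral group by a root of unity in $\qq_2$. So $a/b=q(k)/q(h)=\pm1$ and $a^2=\pm3$, which is impossible modulo $8$.

The numbers $\alpha_h(k)$ are thus integers, symmetric in $h$ and $k$. The remaining statements are general properties of root systems \cite[VI, \S1.1]{Bou}.
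\end{proof}

The next two lemmas will replace the uniqueness theorems of the $K^*$-theory. The first combines familiar arguments on strong embedding; compare \cite{Ben,DJ}.

\begin{lemma}\label{embedded}
Let $G$ be a connected group of odd type with a maximal $2$-torus $T$ of Pr\"ufer rank at least $2$. Suppose that
\[\Gamma=\Gamma(T):=\langle C_G^\circ(s): s\in T\text{ an involution}\rangle\]
is a proper subgroup. Then all involutions of $G$ are conjugate. Moreover $\Gamma$ has a connected definable subgroup without involutions which is transitive on each conjugacy class of involutions of $\Gamma$.
\end{lemma}

\begin{proof}
For an involution $s$ put $\Gamma_s=\Gamma(T')$, where $T'$ is a maximal $2$-torus containing $s$. Such tori exist by Fact \ref{sylow}(c). They are conjugate under $C_G^\circ(s)\le\Gamma(T')$, so $\Gamma_s$ is well defined.

Suppose that an involution $x$ normalises a maximal $2$-torus $T'$ and does not invert it. Then $\{tt^x:t\in T'\}$ is a nontrivial $2$-torus. It lies in a maximal $2$-torus of $C_G(x)$, which contains $x$. Hence $\Gamma_x=\Gamma(T')$.

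We claim that $\Gamma_s=\Gamma_x$ whenever $s$ and $x$ are commuting involutions. Indeed $x$ normalises a maximal $2$-torus $T'$ of $C_G(s)$, and we may assume that it inverts $T'$. Then a four-subgroup of $T'$ centralises $x$ and normalises a maximal $2$-torus $T''$ of $C_G(x)$. One of its involutions, say $s'$, does not invert $T''$. So $\Gamma_s=\Gamma_{s'}=\Gamma(T'')=\Gamma_x$.

Put $N=N_G(\Gamma)$. The Frattini argument gives $N=\Gamma N_G(T)$, so $N^\circ=\Gamma$ and $N\ne G$. An involution of $N$ normalises an $N$-conjugate of $T$ and commutes with one of its involutions. So the involutions of $N$ are exactly those $x$ with $\Gamma_x=\Gamma$, and there is an involution $k\notin N$. If $\Gamma_a\ne\Gamma_b$, then $d(ab)$ has no involution, and some involution conjugates $a$ to $b$ by Lemma \ref{dihedral}. Hence all involutions are conjugate.

The group $D=N\cap N^k$ has no involutions. Let $x,y\in N$ be involutions, and choose an involution $k'$ with $x^{k'}=y^k$. Then $k'k$ conjugates $x$ to $y$, so it lies in $N$. It is inverted by $k$, so it lies in $D$. Thus $D$ is transitive on the involutions of $N$. On a conjugacy class of involutions of $\Gamma$ the group $D^\circ\le\Gamma$ has finitely many orbits, all of the same rank. As the class has degree $1$, there is only one.
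\end{proof}

\begin{lemma}\label{transitive}
Let $X$ be $\PSL_3(K)$ or ${\rm G}_2(K)$. A connected definable subgroup $D$ of $X$ which is transitive on the involutions of $X$ contains an involution.
\end{lemma}

\begin{proof}
Suppose not. A proper parabolic subgroup contains some but not all involutions of $X$, so it does not contain $D$. Hence the Zariski closure $\hat D$ of $D$ is connected and semisimple. The image of $D$ in $\hat D/Z(\hat D)$ has no nontrivial abelian normal subgroup, so its socle contains an infinite simple definable group. By Facts \ref{alg}(c) and \ref{sylow}(b), $K$ has characteristic $0$.

Let $Y$ be a simple algebraic group over $K$ with Borel subgroup $B$. Let $A\le Y$ be definable, without involutions, and in no proper parabolic subgroup. We claim that
\[A\text{ has no nontrivial unipotent element, and }\rk A<\rk B. \tag{1}\]
By Fact \ref{alg}(b), with each of its unipotent elements $A$ contains the one-parameter subgroup through it. These subgroups generate a closed connected group. It has no involutions, so it is unipotent, and it is trivial by the Borel--Tits theorem. Thus $A\cap B$ embeds as a proper subgroup in the torus $B/R_u(B)$. Since $\rk Y/B=\rk R_u(B)$, (1) follows.

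In ${\rm G}_2(K)$ the class of involutions and the Borel subgroups both have rank $8f$. So $X=\PSL_3(K)$. Its involutions correspond to the non-incident point-line pairs of the projective plane. The stabiliser $D_p$ of a point is therefore transitive on the affine plane of lines missing $p$, and $\rk D_p\ge2f$. By (1) it contains no nontrivial translation. So a nontrivial element with scalar linear part would be central in $D_p$ and have a unique fixed point, contrary to transitivity. Thus $D_p$ embeds in $\PGL_2(K)$. Its image is a proper subgroup of a Borel subgroup, or else satisfies (1). In both cases $\rk D_p<2f$, a contradiction.
\end{proof}

Theorem \ref{main} falls into two parts. In Section 4 we show that (i) implies (ii). Cases (ii) and (iii) are covered by the following result, which does not require simplicity.

\begin{theorem}\label{connected}
Let $G$ be a connected group of finite Morley rank and odd type. Let $z$ be an involution with $z\in L\trianglelefteq C_G^\circ(z)$ and $L\cong\SL_2(K)$. If condition (ii) or (iii) of Theorem \ref{main} holds, then there is a definable homomorphism from $G$ onto a simple algebraic group over $K$ which is nontrivial on $L$.
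\end{theorem}

\section{A characterisation by root subgroups}

Let $G$, $L$, $z$ and $H$ be as in Theorem \ref{connected}. The \emph{root subgroups} of $H$ will be its one-parameter groups of transvections. Two of them are \emph{opposite} if they generate an $\SL_2$. The normaliser in $H$ of a root subgroup is connected, and is transitive on the root subgroups opposite to it. We fix the following notation.
\begin{itemize}
\item[(ii)] The $U_{ij}$ are the standard root subgroups and $L_{ij}=\langle U_{ij},U_{ji}\rangle$. We take $L=L_{12}$, $U=U_{12}$ and $U^-=U_{21}$. The involution of $L_{13}$ is $y$, so that of $L_{23}$ is $yz$.
\item[(iii)] The natural module is the orthogonal sum of hyperbolic planes $\langle e_1,e_1'\rangle$ and $\langle e_2,e_2'\rangle$, with isometry groups $L$ and $L_2$. The transvections in the direction $v$ form the group $U(v)$. We take $U=U(e_1)$, $U^-=U(e_1')$, $U_2=U(e_2)$ and $U_2^-=U(e_2')$. The involution of $L_2$ is $y$, so $yz=t$.
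\end{itemize}
In both cases let $w\in L$ interchange $U$ and $U^-$, and put
\[M=C_G^\circ(L),\quad J=C_G^\circ(H),\quad j=\rk J,\quad P=N_G^\circ(U),\quad Z=z^P,\quad \cO=(U^-)^P.\]
Then $P$ contains $M$ and $N_H(U)$, and hence $y$ and $z$. By Fact \ref{alg}(a), $C_G^\circ(z)=LM$, and $C_G^\circ(t)=HJ$ in case (iii). Write $Z_s$ for the set of elements of $Z$ that commute with $s$.

The next lemma is a formula of Brauer--Wielandt type. Its proof uses midpoints of involutions, a device exploited in \cite{BBC}.

\begin{lemma}\label{wielandt}
$P$ acts $K$-linearly on $U$. For $s\in\{y,yz\}$ we have $\rk Z_s=\rk C_P(s)-\rk C_P(y,z)$. Moreover
\[\rk\cO=\rk Z_y+\rk Z_{yz}+f.\]
\end{lemma}

\begin{proof}
Each $a\in Z$ is the involution of some $L_a\in\Omega$ containing $U$. Suppose that $a,b\in Z$ commute. Then $b$ permutes the components of $C_G^\circ(a)$ and centralises $U$, so it normalises $L_a$. It induces an inner automorphism of order at most $2$ which centralises $U$, and such an automorphism is trivial. Lemma \ref{commute} gives $L_a=L_b$. Thus distinct elements of $Z$ never commute, and $C_P(z)=N_P(L)$.

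Let $a,b\in Z$ and $A=d(ab)$. By Lemma \ref{dihedral}, $aA\subseteq Z$. So $A$ has no involution $s$, since $as$ would commute with $a$. Let $m(a,b)$ be the unique element of $aA=bA$ that interchanges $a$ and $b$. Any element of $Z$ interchanging $a$ and $b$ commutes with $m(a,b)$, and so equals it. Hence $m:Z\times Z\to Z$ is definable, symmetric and $P$-equivariant.

It follows that $P=C_P(z)Z=N_P(L)Z$. As $Z$ centralises $U$, the action of $P$ on $U$ is linear. If $a\in Z_s$, then $m(z,a)\in C_P(s)$. So $C_P(s)$ is transitive on $Z_s$, which gives the formula for $\rk Z_s$.

The map $a\mapsto m(a,a^y)$ takes $Z$ onto $Z_y$ and commutes with $C_P(y)$. Its fibre over $z$ is $\{a:a^z=a^y\}=Z_{yz}$. Hence $\rk Z=\rk Z_y+\rk Z_{yz}$. Finally $N_P(U^-)\le N_P(L)=C_P(z)$, and the $N_P(L)$-orbit of $U^-$ consists of the root subgroups of $L$ other than $U$. So $\rk\cO=\rk Z+f$.
\end{proof}

We now choose a set $\cQ$ of root subgroups of $H$, all opposite to both $U$ and $U^-$, such that the group $H_0=\langle L,U'\rangle$ is the same for all $U'\in\cQ$.

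In case (ii), take all root subgroups opposite to $U$ and $U^-$ that stabilise neither the point nor the line of the projective plane stabilised by $L$. Then $\rk\cQ=3f$. The group $\langle L,U'\rangle$ is closed, connected and irreducible and contains transvections, so $H_0=H$.

In case (iii), take $\cQ=\{U(ae_1+be_1'+e_2):a,b\in K^*\}$. Then $\rk\cQ=2f$, and $H_0$ is the stabiliser in $H$ of the vector $e_2$. Its centre is $U_2$.

\begin{proposition}\label{count}
The set $\cQ^M$ of $M$-conjugates of members of $\cQ$ is generic in both $\cO$ and $\cO^w$.
\end{proposition}

\begin{proof}
We have $\cQ^M\subseteq\cO\cap\cO^w$. An element of $M$ that takes one member of $\cQ$ to another normalises $H_0$. Therefore
\[\rk\cQ^M\ge\rk\cQ+\rk M-\rk N_M(H_0).\tag{2}\]
It suffices to show that $\rk\cO$ is at most the right-hand side.

\emph{Case (ii).} The group $N_M^\circ(H)$ induces inner automorphisms of $H$ that centralise $L$. So $\rk N_M(H)\le j+f$, and the right-hand side of (2) is at least $\rk M+2f-j$.

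The group $C_P(y,z)$ contains $J$ and the diagonal torus of $H$, so its rank is at least $j+2f$. The group $C_P^\circ(y)$ normalises $L_{13}$ and its Borel subgroup $L_{13}\cap P$. It therefore induces on $L_{13}$ a group of rank at most $2f$. The kernel lies in $C_G(L_{13})\cap N_G(U_{12})$, which the transposition $(23)$ conjugates to $C_G(L)\cap N_G(U_{13})$. The same argument applies to $yz$ and $L_{23}$, with the transposition $(13)$. Lemma \ref{wielandt} gives
\[\rk Z_y\le\rk N_M(U_{13})-j,\qquad \rk Z_{yz}\le\rk N_M(U_{32})-j.\]
The intersection of these two normalisers normalises $\langle L,U_{13},U_{32}\rangle=H$. So the sum of their ranks is at most $\rk M+j+f$. Hence $\rk\cO\le\rk M+2f-j$.

\emph{Case (iii).} Put $n=\rk N_M(U_2)$. As $N_M(H_0)\le N_M(U_2)$, the right-hand side of (2) is at least $\rk M+2f-n$.

The group $C_P(y,z)$ contains $N_L(U)L_2J$, of rank $5f+j$. We have $C_P^\circ(t)=N_H(U)J$, of rank $7f+j$. Since $C_G^\circ(y)=L_2C_G^\circ(L_2)$, and an element of $H$ interchanges $(L,U)$ with $(L_2,U_2)$, we also have $\rk C_P(y)\le3f+n$. Lemma \ref{wielandt} gives
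\[\rk\cO\le(n-2f-j)+2f+f=n+f-j.\]
The groups $N_M(U_2)$ and $N_M(U_2^-)$ are conjugate. Their intersection normalises $L_2$ and so centralises $t$. Its connected component thus lies in $HJ$, and hence in the product of $J$ with a maximal torus of $L_2$. Therefore $2n\le\rk M+j+f$, and $\rk\cO\le\rk M+2f-n$.
\end{proof}

Put $E=\langle P,P^w\rangle$. This is a connected definable subgroup, and it contains $H=\langle N_H(U),U^-\rangle$ and $C_G^\circ(z)=LM$.

\begin{corollary}\label{triples}
For all $(a,b)$ in a generic subset of $E\times E$ there is $p\in P$ such that $U$, $U^a$ and $U^b$ are pairwise opposite root subgroups of $H^p$.
\end{corollary}

\begin{proof}
As $\cO$ has degree $1$, the elements $g$ with $\rk(\cO\cap\cO^g)=\rk\cO$ form a subgroup. It contains $P$ and $w$, and hence $E$. So the set
\[\{(U',e)\in\cO\times E:(U')^e\in\cO\}\]
has rank $\rk\cO+\rk E$. Its fibre over each $U'$ has rank $\rk E-\rk U^E+\rk\cO$. Thus $\cO$ is generic in the conjugacy class $U^E$, and so is $\cQ^M$.

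For generic $a$ we can therefore write $U^a=(U^-)^{p_1}$ with $p_1\in P$. Given $a$ and $p_1$, for generic $b$ we have $U^b\in\cQ^{gp_1}$ with $g\in M$. Take $p=gp_1$.
\end{proof}

\begin{proposition}\label{linear}
Let $S\cong\SL_2(K)$ be a closed subgroup of an $E$-conjugate of $H$. Let $\Gamma$ be a connected definable group with $S\le\Gamma\le E$. Then there is a definable homomorphism from $\Gamma$ onto a simple algebraic group over $K$ which is nontrivial on $S$.
\end{proposition}

\begin{proof}
Fix a linear isomorphism $x:K\to U$ and put $u=x(1)$. If $a,b\in E$ and $(U^a,U^b)$ is conjugate to $(U,U^-)$, let $\tau(a,b)$ be the trace of $u^au^b$ in $\langle U^a,U^b\rangle\in\Omega$. This is a definable function on a generic subset of $E\times E$.

Consider the $K$-vector space of definable $K$-valued functions on generic subsets of $E\times E$, where two functions are identified if they agree on a generic set. The group $E$ acts linearly on it in two ways:
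\[(\rho(e)\phi)(a,b)=\phi(ae,b),\qquad(\delta(e)\phi)(a,b)=\phi(ae,be).\]
We have $\delta(e)\tau=\tau$ and $\delta(e)\rho(e')\delta(e)^{-1}=\rho(ee'e^{-1})$.

Let $a,b,p$ be as in Corollary \ref{triples}. In the natural matrix representation of $H^p$, or of its cover $\SL_3(K)$, write $u=1+N$, $u^a=1+A$ and $u^b=1+B$. The matrices $N,A,B$ have rank $1$. Since $p$ acts linearly on $U$, we have $x(\lambda)=1+\lambda N$. Two transvections $1+A'$ and $1+B'$ lie in opposite root subgroups exactly when $\tr(A'B')\ne0$. Their product then has trace $2+\tr(A'B')$ in the corresponding $\SL_2$. So, whenever the left side is defined,
\[\tau(ax(\lambda),b)=2+\tr\big((1-\lambda N)A(1+\lambda N)B\big).\]
The coefficient of $\lambda^2$ is $-\tr(NA)\tr(NB)\ne0$. Thus $\lambda\mapsto\rho(x(\lambda))\tau$ is a polynomial map of degree $2$. Applying $\delta$, we get the same for each conjugate $x(\lambda)^e$ with $e\in E$. Now
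\[\rho(x(\lambda)^e)\rho(e')\tau=\rho(e')\rho(x(\lambda)^{ee'})\tau.\]
Hence $\lambda\mapsto\rho(x(\lambda)^e)\phi$ is polynomial of degree at most $2$ for every $e\in E$ and every $\phi$ in the span of $\rho(E)\tau$.

Let $Y$ be the normal closure of $U$ in $E$. By Zilber's indecomposability theorem, $Y=U^{e_1}\cdots U^{e_k}$ for some $k$. So $\rho(Y)\tau$ spans a space of dimension $d\le3^k$, and we obtain a representation $\pi:Y\to\GL_d(K)$. It is definable, because generic equality of functions in a definable family is a definable condition. The space is invariant under $\delta(E)$, so $\ker\pi$ is normal in $E$.

Each $H^e$ is a product of finitely many of its root subgroups, and $\pi$ is polynomial and nontrivial on each of them. So the restriction of $\pi$ to $H^e$ has central kernel and constructible graph. It maps closed subgroups to closed subgroups.

Let $Y_1$ be the normal closure of $S$ in $\Gamma$. Then $\pi(Y_1)$ is generated by closed connected subgroups, and is a nontrivial perfect connected algebraic group. Its quotient by its largest solvable normal subgroup is a direct product of simple algebraic groups. The connected group $\Gamma$ acts on this product and normalises each factor $X$. By Fact \ref{alg}(a) this gives a definable homomorphism $\Gamma\to X$. It maps $Y_1$ onto $X$, and so is nontrivial on $S$.
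\end{proof}

Theorem \ref{connected} follows on taking $S=L$ and $\Gamma=E$, once we have proved the next proposition.

\begin{proposition}\label{generation}
$E=G$.
\end{proposition}

\begin{proof}
Let $T$ be a maximal $2$-torus containing the $2$-elements of the diagonal torus of $H$. Put $V=\langle y,z\rangle$. Each involution $v\in V$ is conjugate to $z$ in $H$, or is $t$ in case (iii). So $C_G^\circ(v)\le E$. Every $L_h$ with $h\in\Phi$ is centralised by some such $v$, and so lies in $E$. Let $\Phi_0$ be the irreducible component of $\Phi$ to which $L$ belongs. Its Weyl group is transitive on it. So for $h\in\Phi_0$ the group $L_h$ is $E$-conjugate to $L$, and $C_G^\circ(z_h)\le E$.

\emph{Step 1. A minimal centraliser.} Suppose that $E\ne G$. Choose $F\le T$ such that $G_1=C_G^\circ(F)$ is not contained in $E$ and has minimal rank. We may take $F=T\cap Z(G_1)$. Then $F\cap V=1$, and $z_h\notin F$ for $h\in\Phi_0$. By minimality,
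\[\Gamma:=\langle C_{G_1}^\circ(s):s\in T\setminus F,\ s^2\in F\rangle\le E.\]
Let bars denote images in $G_1/Z(G_1)$. This group is of odd type, and $\ol T$ is a maximal $2$-torus of Pr\"ufer rank $r\ge2$. Let $s\in T$. On the preimage of the centraliser of $\ol s$, the map $g\mapsto[g,s]$ is a homomorphism into the $2$-elements of bounded order of $Z(G_1)$, so its image is finite. Hence $C_{G_1}^\circ(s)$ maps onto $C^\circ_{\ol{G_1}}(\ol s)$, and $\ol\Gamma=\Gamma(\ol T)$. This is a proper subgroup, since $G_1$ is connected and $Z^\circ(G_1)\le\Gamma<G_1$. Thus Lemma \ref{embedded} applies to $\ol{G_1}$.

\emph{Step 2. We have $r=2$.} Let $W_1\le W$ be the group induced by $N_{G_1}(T)$. By Lemma \ref{embedded} and Fact \ref{sylow}(a), $W_1$ is transitive on the involutions of $\ol T$. So it is transitive on the nonzero elements of $\Lambda/2\Lambda$, where $\Lambda=\Hom(\mu,\ol T)$, and irreducible on $\Lambda\otimes\qq_2$. It centralises $F$. Hence $\cV=\cV_0\oplus\cV_1$, where $\cV_0=\Hom(\mu,F)\otimes\qq_2$ is a trivial $W_1$-module and $\cV_1\cong\Lambda\otimes\qq_2$. No element of $\Phi_0$ lies in $\cV_0$. So the span of $\Phi$ contains $\cV_1$, and the form of Proposition \ref{roots} is nondegenerate on $\cV_1$.

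Scale the associated quadratic form so that its values on $\Lambda$ lie in $\zz_2$ but not all in $2\zz_2$. Its reduction modulo $2$ is nonzero and $W_1$-invariant, so it has no nontrivial zero on $\Lambda/2\Lambda$. The Chevalley--Warning theorem gives $r=2$. Thus $W_1$ contains an element $\omega$ of order $3$. It is a rotation of the plane $\cV_1$, and its fixed space is $\cV_0$.

\emph{Step 3. $\Gamma$ contains a group $S$ as in Proposition \ref{linear}, normalised by $T$, whose Weyl element induces a reflection in $W_1$.} Note first that a character $\beta$ of $T$ with $\beta+\omega\beta+\omega^2\beta=0$ is trivial on $F$. Indeed the three summands agree on $F$, and $F$ is a $2$-group.

In case (ii) we claim that $h+\omega h+\omega^2h=0$ for some $h\in\Phi_0$. For $h\in\Phi_0$ we have $(h,\omega h)\in\{0,\pm1\}$. If the value is $-1$, then $h+\omega h+\omega^2h$ has norm $0$ and vanishes. If it is $1$, then $h-\omega h\in\Phi_0$ has the required property. So suppose that it is always $0$. Write $h=h'+h''$ with $h'\in\cV_0$ and $h''\in\cV_1$. From
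\[(h',h')+(h'',h'')=2,\qquad (h',h')-\tfrac12(h'',h'')=0\]
we get $(h',h')=2/3$ and $(h'',h'')=4/3$. The group $H$ provides $h_1,h_2,h_3\in\Phi_0$ with sum $0$. Then $(h_1',h_2')=-1/3$. Also $h_1''$ and $h_2''$ have equal length and make an angle $2\pi/3$. So $h_1''=\omega h_2''$, after inverting $\omega$ if necessary. Now $(h_1,\omega h_2)=-1/3+4/3=1$. Thus $h_1-\omega h_2$ lies in $\Phi_0\cap\cV_0$, which is empty. This proves the claim. For such an $h$ the group $S=L_h$ centralises $F$, and its involution lies in $T\setminus F$. So $S\le\Gamma$.

In case (iii) write $L=L_{h_1}$ and $L_2=L_{h_2}$. The torus $T\le C_G^\circ(t)$ acts on $H$ by diagonal automorphisms. The short roots of $H$ are therefore characters $\beta$ of $T$, with $2\beta=\pm\alpha_{h_1}\pm\alpha_{h_2}$. Suppose that $(h,h_1)$ is odd for some $h\in\Phi$. Then so is $(h,h_2)$, because $\beta(h)\in\zz_2$. So $t$ centralises $L_h$, and $L_h=[L_h,z]\le H$. Then $z_h\in T\cap H$ lies in $V$ and centralises $L$, a contradiction. Hence $\Phi$ is a sum of copies of $A_1$.

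Since $\dim\cV_1=2$, the element $\omega$ permutes three of these copies cyclically and fixes the others pointwise. Neither $h_1$ nor $h_2$ is fixed, as $F\cap V=1$. Inverting $\omega$ and changing the sign of $h_2$ if necessary, we have $\omega h_1=h_2$. The short root $\beta$ with $2\beta=\alpha_{h_1}-\alpha_{h_2}$ then satisfies $\beta+\omega\beta+\omega^2\beta=0$. So the corresponding subgroup $S\cong\SL_2(K)$ of $H$ centralises $F$. Its involution is $t\notin F$, and again $S\le\Gamma$.

\emph{Step 4. The contradiction.} Let $\sigma$ be the reflection from Step 3. It acts as a reflection of the plane $\cV_1$, so it inverts $\omega$. Since $N_{G_1}(T)$ normalises $\Gamma$, both $\sigma$ and $\sigma^\omega$ are induced by elements of $\Gamma$. Hence so is $\omega$. The three involutions of $\ol T$ are thus conjugate in $\ol\Gamma$, and $\sigma$ moves two of them.

Let $\varphi:\Gamma\to X$ be the homomorphism given by Proposition \ref{linear}. It factors through $\ol\Gamma$, since $Z(X)=1$. If it killed one involution of $\ol T$, it would kill all three, and hence the quasisimple group $\ol S$, which they normalise and do not all centralise. So $\varphi$ is injective on $\ol T$. By Fact \ref{sylow}(b), $X$ has Lie rank $2$ and a single class of involutions. Thus $X$ is $\PSL_3(K)$ or ${\rm G}_2(K)$. The subgroup of $\ol\Gamma$ supplied by Lemma \ref{embedded} maps onto a connected definable subgroup of $X$ without involutions, transitive on the involutions of $X$. This contradicts Lemma \ref{transitive}.
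\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G$ be as in Theorem \ref{main}. It contains a nontrivial $2$-torus, so it is of odd type by \cite{ABC}. Assume that (i) holds. We shall construct a subgroup $H$ as in (ii).

The involution $z$ centralises a maximal torus in each of the two given conjugates of $L$. Let $T$ be a maximal $2$-torus of $C_G(z)$ containing the $2$-elements of both tori. By Fact \ref{sylow}(c), $T$ contains $z$ and is maximal in $G$. By Proposition \ref{roots}, the roots of $L$ and of the two conjugates generate a subsystem of type $A_3$ in $\Phi$. Write it as
\[\{h_{ij}=e_i-e_j:1\le i\ne j\le4\},\]
and use the notation $L_{ij}$, $U_{ij}$, $z_{ij}$ accordingly. Thus $h_{ij}(s)$ acts on $U_{kl}$ as the scalar $s^{(h_{ij},h_{kl})}$ for $s\in\mu$. Every permutation of the indices is induced by an element of $N_G(T)$, and such elements permute the $U_{ij}$ by $K$-linear maps. Let $\iota\in\mu$ have order $4$, and put
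\[\gamma=h_{12}+h_{34}=h_{14}+h_{32},\qquad A=U_{12}U_{34},\qquad B=U_{14}U_{32}.\]
Then $\gamma(s)$ centralises $L_{13}L_{24}$, and acts as $s^2$ on $A$ and on $B$. In particular $\gamma(-1)=z_{12}z_{34}$ centralises every $L_{ij}$. Also $A\cap B=1$, since $z_{12}$ centralises $A$ and inverts $B$.

\begin{lemma}\label{abelian}
$[A,B]=1$, and $L_{13}$ normalises $AB$.
\end{lemma}

\begin{proof}
The involution $z_{12}$ acts on $L_{13}L_{24}$ as $h_{13}(\iota)h_{24}(\iota)$ does. So $z_{12}=h_{13}(\iota)h_{24}(\iota)c$ with $c\in C_T(L_{13}L_{24})$. Choose $g\in L_{13}L_{24}$ such that $h_{13}(\iota)^g$ and $h_{24}(\iota)^g$ are Weyl elements of $L_{13}$ and $L_{24}$. This is possible because all elements of order $4$ in $\SL_2(K)$ are conjugate. The involution $v=z_{12}^g$ normalises $T$ and induces the permutation $(13)(24)$.

Consider the connected quasisimple groups
\[D_1=\{xx^v:x\in L_{12}\},\qquad D_2=\{xx^v:x\in L_{14}\}.\]
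They centralise $v=z_{12}^g$ and $v\gamma(-1)=z_{34}^g$. So they normalise $(L_{12}L_{34})^g$. Both contain the infinite group $\gamma(\mu)=\gamma(\mu)^g\le(L_{12}L_{34})^g$. Hence
\[D_1,D_2\le(L_{12}L_{34})^g.\]

Put $A_0=\{xx^v:x\in U_{12}\}\le A$ and $B_0=\{xx^v:x\in U_{14}\}\le B$. We claim that both lie in $A^g$. Let $Q\le L_{12}L_{34}$ be the conjugate of one of them by $g^{-1}$. It is a definable copy of $K^+$ on which $\gamma(s)$ acts as $s^2$. Project $Q\gamma(\mu)$ to one of the two factors $\PSL_2(K)$. The Zariski closure of the image is connected and solvable, and contains the diagonal torus. So $Q$ maps into the upper or the lower root subgroup.

A map into the lower one gives a definable additive map $\theta:K\to K$ with $\theta(\lambda x)=\lambda^{-1}\theta(x)$ for $\lambda\in\mu$. The scalars commuting with $\theta$ form a definable subring, which contains every $\lambda+\lambda^{-1}$. By Fact \ref{alg}(b), $\theta$ is $K$-linear, and so $\theta=0$. Thus $Q\le AZ(L_{12}L_{34})$, and $Q\le A$ by connectedness. This proves the claim.

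As $A_0\cap B_0=1$, and $A^g$ is connected and abelian of rank $2f$, we get
\[A^g=A_0B_0.\tag{3}\]
The element $h_{12}(\iota)$ acts as the scalar $\iota$ on $B$, so it normalises $B_0$. It inverts $U_{12}$ and centralises $U_{34}$, so $A_0$ and its conjugate generate $A$. Hence $[A,B_0]=1$. Conjugating by $h_{14}(\iota)$ now gives $[A,B]=1$.

Let $n$ be a Weyl element of $L_{24}$. Then $B=A^n$, and $ng$ is another admissible choice for $g$. By (3), both $A^g$ and $B^g$ lie in $AB$. So $g$ normalises $AB$. The diagonal torus $T_{13}$ of $L_{13}$ is connected and centralises $T$, so it normalises each $L_{ij}$ and each $U_{ij}$. Thus $AB$ is normalised by $\langle T_{13},T_{13}^g\rangle$. This closed connected subgroup of $L_{13}$ contains $T_{13}$ and a Weyl element, so it is $L_{13}$.
\end{proof}

\begin{lemma}\label{natural}
For distinct $i,j,k$, the groups $U_{ik}U_{jk}$ and $U_{kj}U_{ki}$ are abelian. With their given $K$-linear structure they are natural modules for $L_{ij}$.
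\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{abelian} by permuting indices. For the second we may permute the indices and replace every $e_i$ by $-e_i$. So it suffices to treat $N=U_{12}U_{32}$ and $L_{13}$. If $s\in\mu$ has order $8$, then $h_{24}(s^2)\gamma(s)$ centralises $L_{13}$, and its centraliser in $AB$ is $N$. Hence $L_{13}$ normalises $N$.

Write $N=N_+\oplus N_-$ additively, with $N_+=U_{12}$ and $N_-=U_{32}$, and let $L_{13}$ act on the left. The group $U_{13}$ centralises $N_+$. The involution $z_{12}$ inverts $U_{13}$ and acts as $-1$ on $N/N_+$. As $U_{13}$ is $2$-divisible, it acts trivially on $N/N_+$. In the same way $U_{31}$ acts trivially on $N_-$ and on $N/N_-$.

Identify $L_{13}$ with $\SL_2(K)$ so that $U_{13}$ is upper and $U_{31}$ is lower triangular. Put
\[x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad w=xyx=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
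The element $w$ interchanges $N_+$ and $N_-$ linearly, and $w^2=z_{13}$ acts as $-1$. For $a\in N_+$ write $ya=a+a'$ with $a'\in N_-$. Then $wa=xya\equiv a'$ modulo $N_+$, so $a'=wa$.

Fix $a\ne0$ in $N_+$ and use the basis $(a,-wa)$ of $N$. Then $w$, $y$ and all $h_{13}(s)$ with $s\in\mu$ act by their own matrices. The elements of $L_{13}$ with this property form a definable subgroup. Its intersection with $U_{31}$ is nontrivial and invariant under $\mu$, so it is $U_{31}$ by Fact \ref{alg}(b). Finally $\langle U_{31},w\rangle=L_{13}$.
\end{proof}

\begin{proposition}\label{sl3}
$\langle L_{12},L_{23}\rangle$ is definably isomorphic to $\SL_3(K)$ or $\PSL_3(K)$, and $L_{12}$ is a root $\SL_2$ in it.
\end{proposition}

\begin{proof}
For $1\le i<j\le3$ identify $L_{ij}$ with $\SL_2(K)$ so that $U_{ij}$ is upper and $U_{ji}$ is lower triangular. Let $x_{ij}(a)$ and $x_{ji}(a)$ be the elementary matrices. By Lemma \ref{natural}, for $\{i,j,k\}=\{1,2,3\}$ we have
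\[[x_{ik}(a),x_{jk}(b)]=[x_{ki}(a),x_{kj}(b)]=1,\qquad [x_{ij}(a),x_{jk}(b)]=x_{ik}(c_{ijk}ab)\]
with constants $c_{ijk}\in K^*$. The action of $L_{ij}$ on the two natural modules gives $c_{ijk}c_{jik}=1$ and $c_{kij}c_{kji}=1$. Changing the identification of $L_{12}$ by a diagonal automorphism, we can arrange that $c_{123}=1$. Then all six constants are $1$.

These are the commutator relations in Steinberg's presentation of $\SL_3(K)$ \cite[\S6]{St}. The other defining relations are the additivity of the $x_{ij}$ and the multiplicativity of the diagonal elements. They hold inside the groups $L_{ij}$. So $\langle L_{12},L_{23}\rangle$ is a homomorphic image of $\SL_3(K)$. The homomorphism is definable, because $\SL_3(K)$ is a product of finitely many root subgroups.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}\ Since $L$ is conjugate to $L_{12}$, Proposition \ref{sl3} shows that (i) implies (ii). Under (ii) or (iii), Theorem \ref{connected} gives a definable homomorphism from $G$ onto a simple algebraic group over $K$. As $G$ is simple, it is an isomorphism.\hfill$\Box$\medskip

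\noindent{\it Proof of Corollary \ref{En}.}\ Write $C_G^\circ(z)=L*M$, and let $z'\ne z$ be a conjugate of $z$ commuting with it. If $z'$ does not normalise $L$, then $L^{z'}$ is a second member of $\Omega$ containing $z$. If it does, it centralises a maximal torus of $L$, and then $z$ and $z'$ lie in a common maximal $2$-torus by Fact \ref{sylow}(c). In both cases $\Phi$ has rank at least $2$.

Suppose that no two elements of $\Phi$ are orthogonal. Then $\Phi$ has type $A_2$. Writing $L=L_h$, we see that the span of $\Phi$ meets $\ker\alpha_h$ in a line. This line is invariant under the Weyl group of $M$. But $\ker\alpha_h$ is the reflection representation of that group, which is irreducible of dimension at least $2$.

So, by the transitivity of $W$, some $L'\in\Omega$ commutes with $L$, and $L'\le M$. It is a component of the centraliser in $M$ of its involution, and hence a root $\SL_2$ of $M$. As $M$ is simply laced of rank at least $2$, condition (ii) of Theorem \ref{main} holds for $L'$. Thus $G$ is algebraic. Among the simple algebraic groups only those of type $E_6$, $E_7$ and $E_8$ have a classical involution with such a centraliser, with $M$ of type $A_5$, $D_6$ and $E_7$ respectively.\hfill$\Box$

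\end{document}
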